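# Cruise Control on Lane-Free Roads with Individual Speed Set-Points and Bounded Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the cruise control problem on a straight lane-free road for any number of vehicles, when each vehicle has its own speed set-point and the acceleration and steering limits are prescribed. The vehicles obey the bicycle kinematic model, sense only their neighbors, and exchange no messages. A decentralized sampled-data controller guarantees that: (i) no collision occurs and all road, speed and actuator constraints hold; (ii) every necessary overtaking is completed and no other takes place; (iii) every speed converges to its own set-point; (iv) the distance lost by each vehicle is at most a constant times the number of vehicles plus the number of overtakings; and (v) braking disturbances act with a gain independent of the number of vehicles. We also prove that the assumption on the road width is necessary, that the time margin required of the initial state is optimal up to a constant factor when acceleration is the binding limit, and that no locally Lipschitz feedback has these properties.

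**Keywords:** Cruise Control, Lane-Free Roads, Overtaking, Input Constraints, String Stability.

## 1. Introduction

In the lane-free concept of Papageorgiou et al. [9], automated vehicles use the whole road surface, and a fast vehicle nudges slower ones aside in order to pass them. A basic question is whether local control laws can deliver this behavior with certainty. Can every vehicle reach its own desired speed, safely and with realistic inputs, however many vehicles there are and however tightly they are packed?

Karafyllis, Theodosis and Papageorgiou [3] gave a rigorous answer for a common set-point and unconstrained inputs. Their energy-based design was extended to viscous and pseudo-relativistic controllers [4], to ring-roads [12], and to roads of variable width [5]; see [7] for a survey. Two gaps remain. First, although [5] admits individual set-points and proves safety for them, it proves convergence only when they coincide, that is, when nobody needs to overtake. Second, the input bounds in [3], [4] are functions of the total initial energy, which is a sum over all vehicles. A fixed actuator limit is therefore certified only if the energy per vehicle shrinks as the fleet grows.

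For a single file of vehicles, string stability [6] and safety under input constraints for any platoon length [13] are known. Guarantees of progress with lane changes have been obtained in discrete abstractions of traffic, see [2], [10]. We know of no result that guarantees the completion of all overtakings for the model of [3], even with unconstrained inputs.

This paper closes both gaps. The controller has the following features:

- each vehicle uses its own state, measurements of nearby vehicles, a common sampling clock, and a few stored numbers;
- no vehicle is told the number of vehicles or the set-point of any other vehicle;
- the initial state is restricted only by conditions on single vehicles and on pairs, and every collision-free arrangement of positions is allowed;
- the actuator limits hold for every number of vehicles; and
- all vehicles reach their own set-points, with no exceptional initial conditions, on every road where two vehicles fit side by side.

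The safety argument builds on known ideas. First-order velocity tracking combined with a finite-horizon collision test is used in [14], and a related one-dimensional condition appears in [7, Proposition 1]. A common fallback maneuver ensures feasibility in [15], and responsibility is assigned to the rear vehicle in [11]. Topological obstructions to continuous navigation, and switching as a remedy, are classical [8], [1].

The new part is the proof of progress, which uses no Lyapunov function. We show that the fleet performs a sorting algorithm. Each exchange is completed after a bounded advance of the vehicle just ahead, whatever happens elsewhere, and the resulting delays telescope along the road.

Section 2 formulates the problem. Section 3 presents the controller, its properties, and the impossibility results. Section 4 works out two examples. The proofs are collected in Section 5, and Section 6 concludes.

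**Notation.**

* $|x|$ is the Euclidean norm, $x\cdot y$ is the scalar product, and $z_+:=\max(z,0)$ for $z\in\Re$.
* An *interval of steps* is a finite, possibly empty, set of consecutive non-negative integers.

## 2. Problem Description

As in [3], $n$ vehicles of length $\sigma>0$ move on a road of width $2a$ according to

$$\dot x_i=v_i\cos\theta_i,\qquad \dot y_i=v_i\sin\theta_i,\qquad \dot\theta_i=\sigma^{-1}v_i\tan\delta_i,\qquad \dot v_i=F_i. \tag{2.1}$$

Here $q_i=(x_i,y_i)$ is the position, $v_i$ the speed and $\theta_i$ the orientation. The inputs are the acceleration $F_i$ and the steering angle $\delta_i$. Let $w\in\Re^{4n}$ be the full state and let $d_{i,j}:=\sqrt{(x_i-x_j)^2+p(y_i-y_j)^2}$, where $p\ge1$. Given $L,v_{\max}>0$ and $\varphi\in(0,\pi/2)$, the state space is

$$\Omega:=\{w:\ |y_i|<a,\ |\theta_i|<\varphi,\ 0<v_i<v_{\max},\ d_{i,j}>L\ \text{ for all } i \text{ and } j\ne i\}. \tag{2.2}$$

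Vehicle $i$ has a set-point $v_i^*\in[\underline v,\bar v]$, where $0<\underline v<\bar v<v_{\max}$. Given $A>0$ and $\delta_{\max}\in(0,\pi/2)$, the actuator limits are

$$|\ddot q_i|=\sqrt{F_i^2+v_i^2\dot\theta_i^2}\le A,\qquad |\delta_i|\le\delta_{\max}. \tag{2.3}$$

The velocities $\dot q_i$ allowed by (2.2) form an open convex sector. We fix a compact convex subset $K$ of this sector, the operating range, which contains $[\hat v,\bar v]\times[-\beta,\beta]$ for some $\hat v<\underline v$ and $\beta>0$. Let $\kappa$ be the diameter of $K$ and let $\nu:=\min_{z\in K}|z|>0$.

Under (2.3), some states in $\Omega$ make a collision unavoidable, so a margin is needed. For $\tau>0$, define the *look-ahead point* $(\xi_i,\eta_i):=q_i+\tau\dot q_i$ and

$$X_{i,j}:=\min_{0\le\mu\le\tau}|x_i-x_j+\mu(\dot x_i-\dot x_j)|,\qquad Y_{i,j}:=\min_{0\le\mu\le\tau}|y_i-y_j+\mu(\dot y_i-\dot y_j)|,$$

$$D_{i,j}:=\sqrt{X_{i,j}^2+pY_{i,j}^2}\le d_{i,j}. \tag{2.4}$$

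The set of admissible initial states is

$$\Omega_\tau:=\{w\in\Omega:\ \dot q_i\in K,\ |\eta_i|<a,\ D_{i,j}>L\ \text{ for all } i \text{ and } j\ne i\}. \tag{2.5}$$

Condition $D_{i,j}>L$ is a coordinate-wise form of the requirement that the time to collision exceed $\tau$. Every collision-free arrangement moving along the road at a common velocity in $K$ belongs to $\Omega_\tau$. Every $w\in\Omega$ belongs to $\Omega_\tau$ if $K$ is large enough and $\tau$ is small enough.

**Problem Statement:** Design one decentralized controller such that, for every $n$, all set-points in $[\underline v,\bar v]$, and every $w(0)\in\Omega_\tau$:

(i) $w(t)\in\Omega$ for all $t\ge0$;

(ii) the limits (2.3) hold for all $t\ge0$;

(iii) $v_i(t)\to v_i^*$ and $\theta_i(t),F_i(t),\delta_i(t)\to0$ as $t\to+\infty$, for all $i$;

(iv) $|x_i(t)-x_i(0)-v_i^*t|\le M_n$ for all $i$ and $t\ge0$, where $M_n$ is independent of the set-points and of $w(0)$.

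## 3. Main Results

### 3.1. The cruise controller

We assume that two vehicles fit side by side:

$$2a\sqrt p>L. \tag{3.1}$$

Let $T>0$ be an arbitrary sampling period. *Step* $m$ is the time interval $[mT,(m+1)T)$, and the value of a quantity *at step* $m$ is its value at time $mT$. During each step, vehicle $i$ holds a constant velocity command $c_i\in K$ and applies

$$F_i=\frac{c_i\cdot(\cos\theta_i,\sin\theta_i)-v_i}{\tau},\qquad \delta_i=\arctan\frac{\sigma\,c_i\cdot(-\sin\theta_i,\cos\theta_i)}{\tau v_i^2}. \tag{3.2}$$

Substitution in (2.1) gives

$$\tau\ddot q_i=c_i-\dot q_i,\qquad (\dot\xi_i,\dot\eta_i)=c_i. \tag{3.3}$$

Define the constants

$$b:=\beta T,\quad \varepsilon:=b\sqrt p,\quad g:=T(\underline v-\hat v),\quad h:=T(\bar v-\hat v),\quad s:=L+4\varepsilon+h+\tau\kappa.$$

Decrease $\beta$ if necessary, and select $\Delta$ and $R$, so that

$$L+9\varepsilon\le2a\sqrt p,\qquad 0<\Delta\le\underline v-\hat v,\qquad R\ge s+h. \tag{3.4}$$

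In each step a vehicle either *cruises*, which means that the first component of $c_i$ is $v_i^*$, or *waits*, which means that $c_i=(\hat v,0)$. A waiting vehicle does not stop: it slows toward $\hat v$, which may be close to $\underline v$. The choice is based on the following notions, evaluated at the sampling times.

**Order.** Vehicle $j$ is *ahead of* $k$ if $\xi_j>\xi_k$, or if $\xi_j=\xi_k$ and $\eta_j>\eta_k$. On $\Omega_\tau$ the look-ahead points are distinct, so this is a total order. It defines predecessors, successors, and *ranks* $1,\dots,n$ counted from the front. A pair $(j,k)$ with $j$ ahead of $k$ and $v_j^*<v_k^*$ is an *inversion*.

**Active pairs.** The pair $(j,k)$ is *linked* if $j$ is the predecessor of $k$ and $\xi_j-\xi_k\le R$. It is *active* at step $m$ if $v_j^*<v_k^*$ and there is $m_0<m$ such that it is linked at all steps $m_0,\dots,m$ and each of $j,k$ has cruised in at least one of the steps $m_0,\dots,m-1$.

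**Roles.** If $(j,k)$ is active, then $k$ is a *passer* with *partner* $j$. If moreover $j$ is not itself a passer, then $j$ is a *yielder* with partner $k$. The two vehicles are *clear* of each other if $\sqrt p\,|\eta_j-\eta_k|\ge L+5\varepsilon$. A vehicle $i$ with partner $l$ has the direction $e_i:=\operatorname{sign}(\eta_i-\eta_l)$. When $\eta_i=\eta_l$, we set $e_i:=1$ for a passer and $e_i:=-1$ for a yielder.

**Blocking.** Vehicles $j$ and $k$ are *close* if

$$\sqrt{(X_{j,k}-h)_+^2+pY_{j,k}^2}\le L+4\varepsilon. \tag{3.5}$$

A vehicle $j$ ahead of $k$ *blocks* $k$ if they are close, or if $\xi_j-\xi_k\le h$ and $(j,k)$ is not active.

The controller consists of (3.2) and two rules.

**(R1)** Vehicle $i$ waits if it is blocked. It also waits if it is a yielder, it is clear of its partner $k$, and either $k$ is blocked or $v_k^*-v_i^*<\Delta$.

**(R2)** Otherwise vehicle $i$ cruises. It makes a *side step*, $c_i=(v_i^*,e_i\beta)$, if it has a partner of which it is not clear, and

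$$e_i\eta_i\le a-2b,\qquad D_{i,j}>L+2\varepsilon\ \text{ for all } j\ne i. \tag{3.6}$$

In all other cruising steps, $c_i=(v_i^*,0)$.

The side steps of a yielder are the nudging effect. To model disturbances, we also allow any vehicle to be *forced* to wait at any step, regardless of the rules.

**Remark 1:**

(i) No set-point is transmitted. By (3.3), the increment of $\xi_j$ over a step is $T\hat v$ if $j$ waits and $Tv_j^*>T\hat v$ if it cruises. Both members of a linked pair can thus decide whether it is active, and they know both set-points when it is.

(ii) The rules for vehicle $i$ involve only vehicles with $|\xi_i-\xi_j|\le R$; see (5.2) below. These satisfy $|x_i-x_j|\le R+\tau\kappa$.

(iii) The controller imposes neither lanes nor a single file. Vehicles traveling at a common set-point keep any formation in which nobody is blocked. Every collision-free formation with distinct $x_i$ is of this kind when $T$ is small enough.

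### 3.2. Statements of main results

In this subsection we assume (3.1), (3.4), and

$$\tau\ge\max\left(\frac{\kappa}{A},\ \frac{\sigma\kappa}{\nu^2\tan\delta_{\max}}\right). \tag{3.7}$$

None of these conditions involves $n$. We denote by $I\le n(n-1)/2$ the number of inversions at time $0$.

**Proposition 1:** *For every $w(0)\in\Omega_\tau$ and arbitrary forced waits, the closed-loop system has a unique solution. It is defined for all $t\ge0$ and satisfies $w(t)\in\Omega_\tau$, the limits (2.3), and*

$$d_{i,j}(t)\ge\min\big(D_{i,j}(0),L+\varepsilon\big),\qquad |y_i(t)|\le\max\big(|y_i(0)|,|\eta_i(0)|,a-b\big). \tag{3.8}$$

**Proposition 2:** *In the setting of Proposition 1, the order changes from one step to the next only by exchanges of disjoint active pairs. There are at most $I$ exchanges in total.*

The main result shows that the fleet can neither jam nor maneuver forever.

**Theorem 1:** *There is a constant $N$, independent of $n$, of the set-points, and of $w(0)\in\Omega_\tau$, such that the following holds in the absence of forced waits. The command of each vehicle $i$ differs from $(v_i^*,0)$ in at most $N(n+4I)$ steps, and*

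$$\int_0^{+\infty}|\dot q_i(t)-(v_i^*,0)|\,dt\le\kappa\tau+\kappa TN(n+4I). \tag{3.9}$$

*Exactly $I$ exchanges occur. The quantities $v_i-v_i^*$, $\theta_i$, $F_i$, $\delta_i$ are $O(\exp(-t/\tau))$ as $t\to+\infty$, and $x_i(t)-v_i^*t$ and $y_i(t)$ converge. In particular, objectives (i)–(iv) hold.*

For the next result, let $E_m$ be the total number of forced waits, over all vehicles, in the steps $0,\dots,m-1$.

**Theorem 2:** *(a) With the same constant $N$, for arbitrary forced waits and all $i$ and $m$,*

$$\int_0^{mT}|\dot q_i(t)-(v_i^*,0)|\,dt\le\kappa\tau+\kappa TN(n+4I+4E_m). \tag{3.10}$$

*If $E_m$ is bounded, the convergence statements of Theorem 1 remain valid.*

*(b) Suppose that all set-points equal $v^*$, that all initial velocities equal $(v^*,0)$, and that at time $0$ all pairs satisfy*

$$|x_i-x_j|>h,\qquad \big(|x_i-x_j|-h-\tau(v^*-\hat v)\big)_+^2+p(y_i-y_j)^2>(L+4\varepsilon)^2. \tag{3.11}$$

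*Then the left side of (3.10) is at most $T(v^*-\hat v)E_m$.*

**Remark 2:**

(i) Inequality (3.10) is an $L^1$ estimate whose disturbance gain is independent of $n$. This is the form of string stability used in [6], obtained here in two dimensions and during overtaking. In part (b) there is no amplification at all, since $T(v^*-\hat v)$ is the distance that one forced wait costs an isolated vehicle.

(ii) Relative velocities need not be measured. By (3.3), on each step $q_i-q_j$ is a linear combination of $1$, $t$ and $\exp(-t/\tau)$, so three position samples per step determine it. It suffices to enlarge the longitudinal sensing range by $T\kappa$ and to force all vehicles to wait in step $0$.

(iii) Vehicles of different sizes, with safety distances $L_{i,j}=L_{j,i}$, are covered by the same proofs. One uses $L_{i,j}$ in every condition on the pair $i,j$, the largest $L_{i,j}$ in (3.1), (3.4) and $s$, and the largest length in (3.7).

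### 3.3. Sharpness

The following limitations apply to all controllers, including centralized ones that know every set-point. Let $\kappa_0$ be the length of the segment $K\cap(\Re\times\{0\})$.

**Theorem 3:**

*(a) If (3.1) fails, then objectives (i) and (iii) are incompatible for every $n\ge2$.*

*(b) If $\tau<\kappa_0/(4A)$, then for every sufficiently large $n$ there is $w(0)\in\Omega_\tau$ from which no inputs achieve both (i) and (ii).*

*(c) Objectives (i) and (iv) imply*

$$M_n\ge\frac{\pi L^2n}{8(2a\sqrt p+L)}-\frac L2.$$

*(d) Suppose that (3.1) holds, $n\ge2$ and $v_1^*>v_2^*$. If the closed-loop positions depend continuously on $(t,w(0))\in[0,+\infty)\times\Omega_\tau$, then (i) and (iv) cannot both hold.*

Thus, under (3.7), the problem is solvable if and only if (3.1) holds. When acceleration is the binding limit in (3.7), the margin $\tau=\kappa/A$ is within the factor $4\kappa/\kappa_0$ of the best possible. Part (d) excludes every locally Lipschitz feedback law, including those of [3], [4], [5], for any choice of potentials and gains.

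## 4. Illustrative Examples

**Example 1 (parameters).** We take the road and vehicles of [3], in SI units: $2a=14.4$, $\sigma=5$, $p=5.11$, $L=5.59$, $v_{\max}=35$, $\varphi=0.25$. Let the set-points lie in $[26,34]$ and let $K=[24,34]\times[-1,1]$, so that $\kappa\approx10.2$. Select $\hat v=24$, $\beta=1$, $\tau=3$, $T=0.1$, $\Delta=2$, $R=50$. Then $\varepsilon\approx0.226$, $h=1$, $s\approx38.1$, and (3.4) holds.

For any number of vehicles, the acceleration stays below $3.4\ \mathrm{m/s^2}$, the steering angle stays below $1.7^\circ$, and a longitudinal sensing range of $81$ m suffices. By Theorem 3(b), no controller with this acceleration limit can handle the margin $\tau=0.73$ s for all $n$.

**Example 2 (an overtaking).** Keep these parameters. Two vehicles travel on the center line at their set-points $v_1^*=26$ and $v_2^*=30$, with $x_1(0)-x_2(0)=62$. Under the controller of [3], with $v^*$ replaced by $v_i^*$, both remain on the center line, so vehicle 2 never passes.

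Under the present controller, $\xi_1-\xi_2=50-4t$ and the pair is active from step 1. Both vehicles make 15 side steps and are clear at $t=1.6$. From then on,

$$Y_{1,2}(t)=3-6\big(1-\exp(-1/2)\big)\exp\big(-(t-1.6)/3\big).$$

They are never close, because $X_{1,2}-h\ge7>L+4\varepsilon$ for $t\le10.5$ and $\sqrt p\,Y_{1,2}>L+4\varepsilon$ afterwards. The exchange occurs at $t=12.5$, after which vehicle 1 waits for two steps. In total, each vehicle moves $1.5$ m sideways, vehicle 2 never brakes, and vehicle 1 loses $0.4$ m.

## 5. Proofs of Main Results

All commands belong to the convex set $K$. By (3.3), a velocity that starts in $K$ stays in $K$. Hence, if $w(mT)\in\Omega_\tau$, then $v_i\ge\nu$ and the solution of (2.1), (3.2) exists and is unique throughout step $m$.

**Lemma 1:** *Let $w(mT)\in\Omega_\tau$, let $j$ be ahead of $k$ at step $m$, and let $t\in[mT,(m+1)T]$.*

*(a) If $j,k$ are not close at step $m$, then $D_{j,k}(t)>L+2\varepsilon$.*

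*(b) If they are close and $j$ makes no side step, then $D_{j,k}(t)\ge D_{j,k}(mT)$.*

*(c) If they are close and $j$ makes a side step, then $D_{j,k}(t)>L+\varepsilon$.*

**Proof of Lemma 1:** Put $z=x_j-x_k$ and $\zeta=\xi_j-\xi_k$. Then $X_{j,k}$ is the distance from $0$ to the segment with endpoints $z$ and $\zeta$. We have $\tau\dot z=\zeta-z$, and $\zeta$ is affine during the step. So $z(t)$ and $\zeta(t)$ lie in the convex hull of $z(mT)$, $\zeta(mT)$ and $\zeta(t)$. It follows that

$$X_{j,k}(t)\ge\big(X_{j,k}(mT)-|\zeta(t)-\zeta(mT)|\big)_+, \tag{5.1}$$

and that $X_{j,k}(t)\ge X_{j,k}(mT)$ whenever $0\le\zeta(mT)\le\zeta(t)$. The analogue of (5.1) holds for $Y_{j,k}$.

During one step, $\zeta$ changes by at most $h$ and $\sqrt p\,(\eta_j-\eta_k)$ changes by at most $2\varepsilon$. The negation of (3.5) and the triangle inequality give (a).

If the vehicles are close, then $k$ waits. Hence $\zeta$ does not decrease, so $X_{j,k}(t)\ge X_{j,k}(mT)$, and $\eta_k$ is constant. If $\eta_j$ is also constant, we obtain (b). Otherwise $D_{j,k}(mT)>L+2\varepsilon$ by (3.6), and $\sqrt p\,Y_{j,k}$ decreases by at most $\varepsilon$. This gives (c). ◁

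**Proof of Proposition 1:** Suppose that $w(mT)\in\Omega_\tau$. During step $m$, Lemma 1 gives $D_{i,j}(t)\ge\min(D_{i,j}(mT),L+\varepsilon)$. The first condition in (3.6) gives $|\eta_i(t)|\le\max(|\eta_i(mT)|,a-b)$. Since $\tau\dot y_i=\eta_i-y_i$, the value $y_i(t)$ is an average of $y_i(mT)$ and values taken by $\eta_i$ during the step. By induction on $m$, the solution stays in $\Omega_\tau$ and satisfies (3.8).

Finally, (3.3) gives $|\ddot q_i|\le\kappa/\tau$, and hence $|\tan\delta_i|\le\sigma|\ddot q_i|/v_i^2\le\sigma\kappa/(\tau\nu^2)$. So (2.3) follows from (3.7). ◁

**Proof of Proposition 2:** Let $j$ be ahead of $k$ at step $m$, with $(j,k)$ not active. If $\xi_j-\xi_k>h$, this difference is still positive at step $m+1$. Otherwise $k$ is blocked and waits. Then either $j$ cruises and $\xi_j-\xi_k$ increases, or $j$ waits and the relative position of the two look-ahead points is unchanged. In all cases $j$ stays ahead of $k$.

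Thus only active pairs, which are consecutive, can change order. Two pairs $(i,j)$ and $(j,k)$ cannot do so in the same step, because the non-consecutive pair $(i,k)$ would then change order too. Each exchange removes one inversion and creates none. ◁

We record three facts for later use. First, $|\xi_j-\xi_k|\le X_{j,k}+\tau\kappa$, so

$$|\xi_j-\xi_k|\le s\quad\text{whenever } j,k \text{ are close or } j \text{ blocks } k. \tag{5.2}$$

In particular, the $\xi$-gap between a blocked vehicle and its predecessor is at most $s$.

Second, suppose that at step $m$ the pair $(j,k)$ is linked, $v_j^*<v_k^*$, and $k$ cruises or is blocked. Then

$$\xi_j-\xi_k\le R\quad\text{at step } m+1. \tag{5.3}$$

Indeed, the gap does not increase if $k$ cruises, and it becomes at most $s+h\le R$ if $k$ is blocked.

Third, a passer that is not forced either cruises or is blocked. So (5.3) yields *persistence*: an active pair $(j,k)$ stays active as long as $j$ remains the predecessor of $k$ and $k$ is not forced.

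For an interval of steps $J$, let $G_i(J)$ be the number of steps of $J$ in which $i$ cruises. We assign rank $0$ to a fictitious vehicle at $\xi=+\infty$, which always cruises, blocks nobody, and is never linked. Define

$$\Phi(z):=1+\frac{hz+s}{g},$$

and note that $\Phi$ is increasing with $\Phi(z)\ge z$ for $z\ge0$.

**Lemma 2:** *Suppose that $i$ is ahead of $j$ at all steps of an interval $J$, and that in $J$ vehicle $j$ waits only at steps where $\xi_i-\xi_j\le s$. Then $G_i(J)\le\Phi(G_j(J))$.*

**Proof of Lemma 2:** If $j$ never waits, then $G_i(J)\le G_j(J)$. Otherwise let $J'$ and $J''$ be the parts of $J$ before and after the last wait of $j$. The gap $\xi_i-\xi_j$ is non-negative at the first step of $J$ and at most $s$ at that wait. Therefore $gG_i(J')-hG_j(J')\le s$. Also $G_i(J'')\le G_j(J'')$. The claim follows by adding these bounds and counting the remaining step, since $h\ge g$. ◁

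The next lemma is the key to the absence of deadlock. It assumes nothing about the rest of the fleet.

**Lemma 3:** *There is a constant $N_0$, independent of $n$, the set-points and the solution, with the following property. Suppose that at all steps of an interval $J$, the ranks $r-1,r,r+1$ are held by the vehicles $i,j,k$, the pair $(j,k)$ is active, the pair $(i,j)$ is not active, and neither $j$ nor $k$ is forced. Then $G_i(J)\le N_0$.*

**Proof of Lemma 3:** Throughout $J$, vehicle $j$ is a yielder, $k$ is a passer, and each is the partner of the other. Their side steps move them apart. So $e_j=-e_k$ is constant and $|\eta_j-\eta_k|=e_j\eta_j+e_k\eta_k$ is non-decreasing on $J$. Hence $J$ consists of an interval $J_1$ on which they are not clear, followed by an interval $J_2$ on which they are clear. By Proposition 2, the sets of vehicles behind $j$ and behind $k$ do not change on $J$.

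*Part 1: side steps cannot be obstructed for long.* Put $N_1:=\lfloor s/g\rfloor+2$. Let $l\in\{j,k\}$, and let $J'\subseteq J_1$ be an interval that contains cruising steps $m_1<\dots<m_{N_1+1}$ of $l$. Assume that $e_l\eta_l\le a-2b$ at the first step of $J'$. We claim that $l$ makes a side step in $J'$.

Suppose that it does not, so that $\eta_l$ is constant on $J'$. Let $f$ be any vehicle behind $l$. If $l,f$ were close at all steps from $m_1$ to $m_{N_1}$, then $f$ would wait at all these steps. At step $m_{N_1}$ we would have $\xi_l-\xi_f\ge(N_1-1)g>s$, contrary to (5.2). So they are not close at one of these steps. By Lemma 1(a) and (b), $D_{l,f}>L+2\varepsilon$ at every later step of $J'$, and in particular at step $m_{N_1+1}$.

At that step $l$ cruises, so it is not blocked, and $D_{l,f}>L+4\varepsilon$ for every $f$ ahead of $l$. Thus (3.6) holds and $l$ makes a side step. This contradiction proves the claim.

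*Part 2: the interval $J_1$.* Put $N_2:=(N_1+1)\lceil2a/b\rceil$, and suppose that $G_l(J_1)\ge N_2$. Split $J_1$ into $\lceil2a/b\rceil$ intervals, each containing at least $N_1+1$ cruising steps of $l$. Since $|\eta_l|<a$ and $e_l$ is constant, $l$ makes fewer than $2a/b$ side steps in $J$. One of these intervals therefore contains none. By Part 1, $e_l\eta_l>a-2b$ at its first step, and hence at the last step of $J_1$.

If this happened for both $j$ and $k$, then (3.4) would give

$$\sqrt p\,|\eta_j-\eta_k|>2a\sqrt p-4\varepsilon\ge L+5\varepsilon$$

at the last step of $J_1$, where they are not clear. Consequently $\min(G_j(J_1),G_k(J_1))<N_2$.

On $J_1$, the vehicles $j$ and $k$ wait only when blocked. By (5.2), Lemma 2 applies to both $(j,k)$ and $(i,j)$. It gives $G_j(J_1)\le\Phi(N_2)$, and then

$$G_i(J_1)\le\Phi(\Phi(N_2)). \tag{5.4}$$

*Part 3: the interval $J_2$.* If $k$ waits at a step of $J_2$, then it is blocked, so $j$ waits by (R1) and $\xi_j-\xi_k$ is unchanged. If $k$ cruises, then either $j$ waits or $v_k^*-v_j^*\ge\Delta$. In both of these cases $\xi_j-\xi_k$ decreases by at least $T\Delta$. Since this gap lies in $[0,R]$ at all steps of $J_2$,

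$$G_k(J_2)\le1+R/(T\Delta).$$

On $J_2$, both $\eta_j$ and $\eta_k$ are constant. Hence $(y_j-y_k)-(\eta_j-\eta_k)$, whose absolute value is less than $4a$, decays exponentially with rate $1/\tau$. Let $N_3$ be a positive integer with $4a\exp(-N_3T/\tau)\le b$. After the first $N_3$ steps of $J_2$,

$$\sqrt p\,Y_{j,k}>\sqrt p\,|\eta_j-\eta_k|-\varepsilon\ge L+4\varepsilon.$$

From then on $j$ does not block $k$, because the pair is active and not close. So $k$ waits only if it is blocked by a vehicle ahead of $j$, which by (5.2) requires $\xi_i-\xi_k\le s$. Lemma 2, applied to $(i,k)$ on the rest of $J_2$, gives

$$G_i(J_2)\le N_3+\Phi\big(1+R/(T\Delta)\big). \tag{5.5}$$

We take for $N_0$ the sum of the right sides of (5.4) and (5.5). ◁

We now compare neighboring ranks. Let $\chi_r(m):=1$ if the vehicle of rank $r$ at step $m$ waits or belongs to an active pair, and $\chi_r(m):=0$ otherwise. Thus $\chi_0\equiv0$. If $\chi_r(m)=0$, the vehicle of rank $r$ cruises without a side step. Define

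$$N:=N_0+1+s/g.$$

**Lemma 4:** *Let $1\le r\le n$. Suppose that on an interval $J$ the holders of the ranks $r-1,r,r+1$ do not change, and that the holders of the ranks $r,r+1$ are not forced. (Rank $r+1$ is ignored if $r=n$.) Then*

$$\sum_{m\in J}\big(\chi_r(m)-\chi_{r-1}(m)\big)\le N.$$

**Proof of Lemma 4:** Call the three vehicles $i,j,k$. By persistence, $J$ splits into three successive intervals. On the first, neither $(i,j)$ nor $(j,k)$ is active. On the second, only $(j,k)$ is active. On the third, $(i,j)$ is active.

On the third interval $\chi_{r-1}=1$, so its contribution is at most $0$. On the second, a term can be positive only when $i$ cruises, so its contribution is at most $N_0$ by Lemma 3.

On the first interval $j$ has no partner. Hence $\chi_r=1$ exactly when $j$ waits, and $j$ waits exactly when it is blocked. If this never happens, the contribution is at most $0$. Otherwise let $m'\le m''$ be the first and last such steps, and let $J':=\{m',\dots,m''-1\}$. Since $\chi_{r-1}=1$ whenever $i$ waits, the contribution is at most $1+G_i(J')-G_j(J')$. It remains to prove that

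$$G_i(J')-G_j(J')\le s/g. \tag{5.6}$$

By (5.2), the gap $\xi_i-\xi_j$ lies in $[0,s]$ at both $m'$ and $m''$. Therefore

$$T(v_i^*-\hat v)G_i(J')-T(v_j^*-\hat v)G_j(J')\le s. \tag{5.7}$$

If $v_i^*\ge v_j^*$, then (5.7) implies (5.6). If $v_i^*<v_j^*$, then (5.3) shows that $(i,j)$ is linked at all steps from $m'$ to $m''$. This pair is not active at $m''$, so $G_i(J')=0$ or $G_j(J')=0$. In the first case (5.6) is trivial, and in the second it follows from (5.7). ◁

**Proof of Theorem 1 and Theorem 2(a):** Fix a vehicle $i$ and a horizon $\bar m$, and let $\rho(m)$ be the rank of $i$ at step $m$. Let $S$ be the number of steps $m<\bar m$ with $c_i\ne(v_i^*,0)$. Telescoping gives

$$S\le\sum_{m<\bar m}\chi_{\rho(m)}(m)=\sum_{r=1}^n\ \sum_{m<\bar m,\ \rho(m)\ge r}\big(\chi_r(m)-\chi_{r-1}(m)\big). \tag{5.8}$$

For each $r$, delete from $\{0,\dots,\bar m-1\}$ the steps at which the holder of rank $r$ or $r+1$ is forced. Cut the remaining intervals at every exchange that involves one of the ranks $r-1,r,r+1$. Lemma 4 applies to each resulting interval. Moreover, the condition $\rho(m)\ge r$ holds either everywhere or nowhere on such an interval, because it changes only through an exchange of the ranks $r-1$ and $r$.

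Each exchange produces a cut for at most four values of $r$. Each forced wait produces a deletion for at most two values of $r$. By Proposition 2, there are altogether at most $n+4I+2E_{\bar m}$ intervals. There are also at most $2E_{\bar m}$ deleted terms, each at most $1$. Since $N\ge1$, (5.8) yields

$$S\le N(n+4I+4E_{\bar m}). \tag{5.9}$$

By (3.3), the error $z=\dot q_i-(v_i^*,0)$ satisfies $\tau\dot z=-z+c_i-(v_i^*,0)$. Variation of constants gives

$$\int_0^{\bar mT}|z|\,dt\le\tau|z(0)|+\int_0^{\bar mT}|c_i-(v_i^*,0)|\,dt\le\kappa\tau+\kappa TS.$$

This proves (3.10) and (3.9). Objective (iv) follows because $I\le n(n-1)/2$, and objectives (i), (ii) follow from Proposition 1.

If $E_{\bar m}$ is bounded, then (5.9) shows that $c_i=(v_i^*,0)$ for all $i$ after a finite time. From then on, $z$ and $\ddot q_i$ are constant multiples of $\exp(-t/\tau)$. Since $v_i\ge\nu$, the convergence statements follow. Finally, $\dot\xi_i=v_i^*$ for all large $t$, so eventually no inversion remains. By Proposition 2, exactly $I$ exchanges have then occurred. ◁

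**Proof of Theorem 2(b):** No pair is ever active. Hence the order and the lateral positions are constant. Let $W_i(m)$ be the number of waits of $i$ before step $m$. If $j$ is ahead of $i$, then at step $m$

$$\xi_j-\xi_i=x_j(0)-x_i(0)+T(v^*-\hat v)\big(W_i(m)-W_j(m)\big).$$

All speeds stay in $[\hat v,v^*]$, so $X_{i,j}\ge\xi_j-\xi_i-\tau(v^*-\hat v)$. By (3.11), a vehicle that attains $\max_jW_j(m)$ is not blocked at step $m$. This maximum can therefore increase only through a forced wait, and $W_i(m)\le E_m$ for all $i$. The claim follows by variation of constants as above, now with $z(0)=0$. ◁

**Proof of Theorem 3:** (a) If (3.1) fails, then $x_1=x_2$ and $|y_1|,|y_2|<a$ imply $d_{1,2}<L$. Under (i), a vehicle that starts behind one with a smaller set-point therefore stays behind it. This contradicts (iii).

For (b) and (c), let $\ell_n$ be the infimum of $\max_ix_i-\min_ix_i$ over all arrangements with $|y_i|<a$ and $d_{i,j}>L$. In an arrangement of length $\ell$, the ellipses centered at the $q_i$ with semi-axes $L/2$ and $L/(2\sqrt p)$ are disjoint. They lie in a rectangle with sides $\ell+L$ and $2a+L/\sqrt p$. Comparing areas, we get

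$$\ell_n\ge\frac{\pi L^2n}{4(2a\sqrt p+L)}-L. \tag{5.10}$$

(b) Put $\gamma:=\tau\kappa_0-4A\tau^2>0$, and take $n$ so large that $\ell_n>\tau\kappa_0$. Choose an arrangement $(\bar x_i,\bar y_i)$ as above, with $\min_i\bar x_i=0$ and $\max_i\bar x_i=\ell<\ell_n+\gamma$. Write $K\cap(\Re\times\{0\})=[\alpha,\alpha+\kappa_0]\times\{0\}$ and set

$$v_i(0)=\alpha+\kappa_0(1-\bar x_i/\ell),\quad \theta_i(0)=0,\quad x_i(0)=\bar x_i-\tau v_i(0),\quad y_i(0)=\bar y_i.$$

Then $X_{i,j}(0)=|\bar x_i-\bar x_j|$ and $Y_{i,j}(0)=|\bar y_i-\bar y_j|$, so $w(0)\in\Omega_\tau$.

Without acceleration, the longitudinal positions at time $2\tau$ would be $\bar x_i+\tau v_i(0)$, and these span a length $\ell-\tau\kappa_0$. Under (2.3), each actual position differs from this value by at most $2A\tau^2$. The fleet then has length at most $\ell-\gamma<\ell_n$, so $w(2\tau)\notin\Omega$.

(c) Choose distinct set-points. Start all vehicles on the center line with velocity $(\hat v,0)$ and with $x_i(0)=-v_i^*t_0$. For large $t_0$ this state belongs to $\Omega_\tau$. By (iv), $|x_i(t_0)|\le M_n$ for all $i$. Hence $2M_n\ge\ell_n$, and (5.10) applies.

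(d) Choose $y_0\in(L/\sqrt p,2a)$, and let $z$ run once around the boundary of $[-2L,2L]\times[-y_0,y_0]$. Put $q_1(0)=z/2$ and $q_2(0)=-z/2$. Place the other vehicles far away and far from each other, and give all vehicles the velocity $(\hat v,0)$. This is a loop in $\Omega_\tau$.

For each $t$, its image under the map $w(0)\mapsto q_1(t)-q_2(t)$ is a planar loop, which avoids the origin by (i). By continuity, the winding number of this loop about the origin is independent of $t$, and so it is non-zero. However, (iv) gives

$$x_1(t)-x_2(t)\ge(v_1^*-v_2^*)t-2L-2M_n$$

on the whole loop. For large $t$ the loop lies in the open right half-plane and has winding number zero, which is a contradiction. ◁

## 6. Concluding Remarks

On a straight road where two vehicles fit side by side, local sensing and bounded inputs suffice for any number of vehicles to overtake safely and reach their own set-points. The width condition is necessary, and so are a time margin of order $\kappa_0/A$ and a discontinuous dependence on the initial state.

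Several questions remain open. The worst-case loss $M_n$ is at least of order $n$, whereas (3.9) gives order $n+I$, which can be quadratic. The constant $N$ is explicit but very conservative. The proofs assume a common clock and exact measurements, and the disturbances considered are slowdowns toward $\hat v$, not emergency stops. The accelerations are bounded but may jump at sampling times, so jerk limits require further work. Ring-roads and roads of variable width also need new arguments.

## References

[1] S. Berkane, A. Bisoffi, and D. V. Dimarogonas, "Obstacle Avoidance via Hybrid Feedback", *IEEE Transactions on Automatic Control*, 67, 2022.

[2] K. X. Cai, T. Phan-Minh, S.-J. Chung, and R. M. Murray, "Rules of the Road: Safety and Liveness Guarantees for Autonomous Vehicles", arXiv:2011.14148.

[3] I. Karafyllis, D. Theodosis, and M. Papageorgiou, "Two-Dimensional Cruise Control of Autonomous Vehicles on Lane-Free Roads", arXiv:2103.12205.

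[4] I. Karafyllis, D. Theodosis, and M. Papageorgiou, "Constructing Artificial Traffic Fluids by Designing Cruise Controllers", arXiv:2203.02788.

[5] I. Karafyllis, D. Theodosis, and M. Papageorgiou, "Forward Completeness and Applications to Control of Automated Vehicles", arXiv:2307.11515.

[6] I. Karafyllis, D. Theodosis, and M. Papageorgiou, "Sufficient Conditions for String Stability", arXiv:2511.08027.

[7] I. Karafyllis, D. Theodosis, M. Papageorgiou, and M. Krstic, "From Road Congestion to Vehicle-Control Enabled Artificial Traffic Fluids", arXiv:2405.05558.

[8] D. E. Koditschek and E. Rimon, "Robot Navigation Functions on Manifolds with Boundary", *Advances in Applied Mathematics*, 11, 1990, 412–442.

[9] M. Papageorgiou, K.-S. Mountakis, I. Karafyllis, I. Papamichail, and Y. Wang, "Lane-Free Artificial-Fluid Concept for Vehicular Traffic", *Proceedings of the IEEE*, 109, 2021, 114–121.

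[10] M. Schwammberger, "Introducing Liveness into Multi-lane Spatial Logic Lane Change Controllers using UPPAAL", arXiv:1804.04346.

[11] S. Shalev-Shwartz, S. Shammah, and A. Shashua, "On a Formal Model of Safe and Scalable Self-driving Cars", arXiv:1708.06374.

[12] D. Theodosis, I. Karafyllis, and M. Papageorgiou, "Cruise Controllers for Lane-Free Ring-Roads based on Control Lyapunov Functions", arXiv:2208.01977.

[13] P. S. Trakas, C. P. Bechlioulis, and T. Berger, "Safe Platooning under Input Constraints with Link-Wise Velocity String Stability", arXiv:2610.39964.

[14] J. van den Berg, J. Snape, S. J. Guy, and D. Manocha, "Reciprocal Collision Avoidance with Acceleration-Velocity Obstacles", *Proceedings of the IEEE International Conference on Robotics and Automation*, 2011.

[15] L. Wang, A. D. Ames, and M. Egerstedt, "Safety Barrier Certificates for Collisions-Free Multirobot Systems", *IEEE Transactions on Robotics*, 33, 2017, 661–674.
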